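\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\CC{{\mathcal C}}
\def\K{{\mathcal K}}
\def\e{\varepsilon}
\def\z{\zeta}
\def\db{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Extremal discs and Riemann maps in almost complex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a strongly linearly convex domain with an almost complex structure $\CC^2$-close to the standard one, Kobayashi extremal discs are unique and the Kobayashi metric is smooth and strongly convex. These discs define a Riemann map at every point of the domain. The result fails for structures that are only $\CC^{1,\alpha}$-close to the standard one.
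\end{abstract}

\maketitle

\section*{Introduction}

The Kobayashi--Royden metric $K(p,v)$ of an almost complex manifold $(D,J)$ is the infimum of $1/\lambda$ over the $J$-holomorphic maps $h$ from the unit disc $\Delta$ to $D$ with $h(0)=p$ and $h_x(0)=\lambda v$, $\lambda>0$. A disc attaining the infimum is called \emph{extremal} for $(p,v)$. L.~Lempert \cite{Le1,Le2} proved that in a strongly linearly convex domain of $\C^n$ extremal discs are unique and smooth, and that those with a given centre $p$ foliate the domain. Straightening them gives a Riemann map onto the indicatrix $I_p=\{K(p,\cdot)<1\}$.

B.~Coupet, H.~Gaussier and A.~Sukhov \cite{CGS} constructed a Riemann map, centred at the origin, for small almost complex deformations of the ball. Its leaves are \emph{stationary} discs, and it commutes with biholomorphisms that are $\CC^1$ up to the boundary. G.~Patrizio and A.~Spiro \cite{PS1} extended the construction to strongly linearly convex domains, with a size of deformation that depends on the centre. However, stationary discs need not be extremal. H.~Gaussier and J.-C.~Joo \cite{GJ} found the Euler--Lagrange equation that a smooth extremal disc must satisfy and showed that it differs from stationarity. They also obtained foliations by its solutions around a given centre, and studied local extremality; see also \cite{PS2,Ku}. To our knowledge it has remained open, for a general small deformation, whether these solutions are extremal among all discs, whether extremal discs are unique, and whether $K$ is smooth.

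We answer these questions positively (Theorem~\ref{main}). For every smooth strongly linearly convex domain $D$ there is $\e_0>0$ such that the following holds when $\|J-J_0\|_{\CC^2(\bar D)}<\e_0$. Extremal discs are unique and smooth up to the boundary, and $K$ is a smooth strongly convex Finsler metric. At \emph{every} point $p\in D$ the extremal discs define a Riemann map from $\bar D$ onto $\bar I_p$. It is a diffeomorphism, it is linear on the leaves, and it commutes with all biholomorphisms, with no assumption at the boundary. Thus it has the three structure properties of the map of \cite{CGS}, although for non-integrable $J$ the two maps differ in general. The smallness assumption cannot be dropped, and the $\CC^2$ norm cannot be replaced by any $\CC^{1,\alpha}$ norm with $\alpha<1$ (Theorem~\ref{sharp}).

There are two difficulties. A competing disc has no boundary regularity. Also, as the centre approaches the boundary, the coefficients of the Euler--Lagrange equation are not equicontinuous and the discs may shrink to points. Our main tool for both is a weighted inequality, Lemma~\ref{key}, whose proof adapts Uchiyama's subharmonic weight and a Littlewood--Paley integration by parts. The continuity method, the convex coordinates and the pairing of a variation with its lift come from Lempert's work. Small discs are treated by Pinchuk's scaling, as in \cite{GS}.

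\section{Preliminaries}

Throughout, $n\ge2$, $\T=\partial\Delta$, $\z=x+iy$ and $\delta(\z)=1-|\z|^2$. For $a\in\Delta$ put
$$
P_a=(\z-a)(1-\bar a\z),\qquad \beta_a=\frac{\z-a}{1-\bar a\z},\qquad \theta_a=P_a^2/\bar P_a^2 .
$$
On $\T$ we have $P_a=\z|P_a|$. On $\bar\Delta$ each of $|\z-a|$, $\delta(a)/2$ and $\delta(\z)/2$ is at most $|1-\bar a\z|$. We write $\|\cdot\|_q$ for the norm of $L^q(\Delta)$, and $W$ for $W^{1,12}(\Delta)$, which embeds in $\CC^{5/6}(\bar\Delta)$. Points of $\C^n$ are written $z=(z_1,z^\sharp)$.

The domain $D=\{\rho<0\}\subset\C^n$ is bounded, $\CC^\infty$ and \emph{strongly linearly convex}: the real Hessian of $\rho$ is positive definite on the complex tangent spaces of $\partial D$. We take $\rho$ strictly plurisubharmonic near $\bar D$. One has (see \cite{APS})
\begin{equation}\label{slc}
|\partial\rho_z(w-z)|\ge c_0|w-z|^2,\qquad z\in\partial D,\ w\in\bar D .
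\end{equation}

Let $J$ be a smooth almost complex structure on $\bar D$, with $\e=\|J-J_0\|_{\CC^2(\bar D)}$ small. The real matrix $E=\frac12(I-J_0J)$ satisfies $EJ=J_0E$, so its $n$ complex components form a basis of $(1,0)$-forms. By extending $E$, we may assume that $J$ is defined on $\C^n$ and is $O(\e)$-close to $J_0$ in $\CC^2$. The function $\rho$ remains strictly $J$-plurisubharmonic near $\bar D$. Positive constants $C,c_0$ do not depend on $J$, on the discs, or on the marked points $a,b$.

A $J$-holomorphic disc satisfies $f_y=J(f)f_x$, hence
\begin{equation}\label{eqs}
2\db f=(J_0-J(f))f_y,\qquad 4\partial\db f=dJ(f_y)f_x-dJ(f_x)f_y .
\end{equation}
For discs in a fixed bounded set, interior elliptic estimates give
\begin{equation}\label{int}
|\nabla f|\le C\delta^{-1},\qquad |\nabla f|\le C\delta^{-1/6}\|\nabla f\|_{12}.
\end{equation}
Only the smallness of $J-J_0$ in $\CC^1$ is used here.

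Put $f'=E(f)f_x$. For a vector field $\xi$ along $f$ we always write $X=E(f)\xi$. Linearizing the equation $\frac12(E(f)f_x+iE(f)f_y)=0$ gives the operator
\begin{equation}\label{lin}
\begin{aligned}
LX&=\tfrac12\big(E\xi_x+iE\xi_y+E'[\xi]f_x+iE'[\xi]f_y\big)\\
&=\db X+\tfrac12\big(dE(\xi,f_x)+i\,dE(\xi,f_y)\big)=\db X+AX+B\bar X .
\end{aligned}
\end{equation}
Here $AX=S_f(X,\overline{f'})$ and $B\bar X=N_f(\bar X,\overline{f'})$, where the complex bilinear maps $S_z$ and $N_z$ represent the $(1,1)$ and $(0,2)$ parts of $dE$. Both are $O(\e)$ in $\CC^1$. The tensor $N$ is skew, so $B\overline{f'}=0$. Differentiating the equation of $f$ in $x$ gives $Lf'=0$.

Define the row vector $\nu(z)\in\C^n$ by $\re(\nu E\xi)=d\rho(\xi)$, and set
$$
\Sigma_J=\{(z,c\,\nu(z)):z\in\partial D,\ c>0\}\subset\C^{2n}.
$$
For $J=J_0$ this conormal bundle is maximal totally real, and so is its projectivization \cite{We,Tu}. On compact sets $\Sigma_J$ is $O(\e)$-close to $\Sigma_{J_0}$ in $\CC^2$.

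A \emph{stationary pair} is a holomorphic map $(f,g):\Delta\to\bar D\times\C^n$, H\"older continuous on $\bar\Delta$, with $(f,g/\z)(\T)\subset\Sigma_{J_0}$. We allow $f$ to be constant. We shall use the following known facts.
\begin{itemize}
\item[(L1)] $\bar D$ is homeomorphic to a closed ball. Every point and direction in $D$ is attained at $\z=0$ by a stationary pair. Every point of $\partial D$ lies on $f(\T)$ for some stationary pair with $f$ nonconstant.
\item[(L2)] Stationary pairs are smooth on $\bar\Delta$. If $f$ is nonconstant, it is a complex geodesic and $gf'$ is a positive constant. The pairs with $gf'=1$ and $f(0)$ in a compact subset of $D$ form a compact subset of $\CC(\bar\Delta)$.
\item[(L3)] If $f$ is nonconstant, there is a smooth $F:\bar D\to\bar\Delta$, holomorphic on $D$, with $F\circ f=\mathrm{id}$ and $g(F(z))(z-f(F(z)))=0$.
\item[(L4)] For each $d>0$, all complex geodesics of Euclidean diameter at least $d$ meet a fixed compact subset of $D$.
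\end{itemize}
For (L1)--(L3) see \cite{Le1,Le2,KW} and \cite[Section 2]{HW}. The winding number condition imposed there is automatic, because $\partial D$ is simply connected. For (L4) see \cite[Proposition 7]{KN}.

\section{Estimates for discs and their variations}

\subsection{Totally real boundary conditions}
For $\z_0\in\T$ and $0<s<1/4$ let $U_s=\{\z\in\bar\Delta:|\z-\z_0|<s\}$. The next lemma is standard.

\begin{lemma}\label{ell}
Let $Z$ be a compact subset of a maximal totally real submanifold $\Sigma\subset\C^k$. There is $\tau>0$ with the following property. Let $\Sigma'$ be $\tau$-close to $\Sigma$ in $\CC^1$ near $Z$. Let $V\in W^{1,12}(U_{2s})$ stay within $\tau$ of a point of $Z$, send $U_{2s}\cap\T$ to $\Sigma'$, and satisfy $|\db V|\le\tau|\nabla V|+\mu$. Then
$$
\|\nabla V\|_{L^{12}(U_s)}\le C_s(\osc V+\|\mu\|_{12}).
$$
Suppose also that $\Sigma'$ is bounded in $\CC^2$. If $Y\in W^{1,12}(U_{2s})$ is tangent to $\Sigma'$ along $V(U_{2s}\cap\T)$ and $|\db Y|\le\tau|\nabla Y|+\mu$, then
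$$
\|\nabla Y\|_{L^{12}(U_s)}\le C_s\big((1+\|\nabla V\|_{12})\|Y\|_\infty+\|\mu\|_{12}\big).
$$
The first estimate also holds on interior discs, with no condition on the values of $V$.
\end{lemma}

\begin{proof}
Choose a local diffeomorphism $\Xi$ that sends $\Sigma'$ into $\R^k$ and whose differential is close to a fixed complex linear isomorphism. The maps $\Xi(V)-\Xi(V(\z_0))$ and $d\Xi(V)Y$ are real on $\T$. They satisfy inequalities of the same form, still with a small coefficient, and in the second case with $C|\nabla V||Y|$ added to $\mu$. Reflect across $\T$, multiply by a cutoff function, and apply the Calder\'on--Zygmund inequality $\|\nabla w\|_{12}\le C\|\db w\|_{12}$. The gradient term is absorbed.
\end{proof}

Applying the lemma to difference quotients along $\T$ and iterating gives the usual regularity. If $\Sigma'$ is smooth and $V$ solves a system $\db V=\mathcal A(\z,V)\nabla V$ with small smooth coefficients, then $V$ is smooth up to $\T$. The same holds for solutions of the linearized system. A family of solutions that is smooth with values in $W^{1,12}$ is jointly smooth.

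\subsection{A weighted inequality}
For $a,b\in\Delta$, possibly equal, put
$$
\|u\|_{a,b}^2=\int_\T\frac{|u|^2}{|P_aP_b|}\,|d\z| .
$$

\begin{lemma}\label{key}
Given $M$, there are $\tau,C>0$ with the following property. Let $H$ and $u$ be smooth vector-valued maps on $\bar\Delta$ with $u(a)=0$ and
\begin{gather*}
|H|+\delta|\nabla H|\le M,\qquad |\partial\db H|\le\tau|\nabla H|^2,\\
|\db u|\le\tau(|\nabla u|+|\nabla H||u|),\qquad
|\partial\db u|\le\tau(|\nabla H||\nabla u|+|\nabla H|^2|u|).
\end{gather*}
Put $\Lambda=\|u\|_{a,b}$, and let $\mu\ge0$ satisfy $\|\mu\|_2\le M$.
\begin{itemize}
\item[(i)] We have $\delta^{1/2}|u|+\delta^{3/2}|\nabla u|\le C\Lambda$ and $\big\|\frac{u}{(\z-a)(1-\bar b\z)}\big\|_4\le C\Lambda$.
\item[(ii)] If $\delta\mu\le M$, then $\int_\Delta\mu|u|^2/|P_aP_b|\le C\Lambda^2$.
\item[(iii)] Let $\Theta$ be a field of complex-valued real linear forms, locally $W^{1,2}$ on $\bar\Delta\setminus\{a,b\}$, with
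$$
|\Theta|\le\frac{|u|}{|P_aP_b|},\qquad
|\nabla\Theta|\le\frac{|\nabla u|+(\mu+|\z-a|^{-1}+|\z-b|^{-1})|u|}{|P_aP_b|}.
$$
Then $|\int_\Delta\Theta(u_x)|+|\int_\Delta\Theta(u_y)|\le C\Lambda^2$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $m=(1-\bar a\z)(1-\bar b\z)$ and $w=u/m$, so that $\Lambda^2=\int_\T|w|^2$. Adjoin to $H$ the bounded harmonic components $\z$, $\arg(1-\bar a\z)$ and $\arg(1-\bar b\z)$. The hypotheses persist with a larger $M$, and $\gamma=|\nabla H|$ now satisfies
$$
|1-\bar a\z|^{-1}+|1-\bar b\z|^{-1}\le C\gamma\le C'\delta^{-1}.
$$
From $\partial\db w=m^{-1}\partial\db u-m'm^{-2}\db u$ we obtain
\begin{equation}\label{w}
|\partial\db w|\le C\tau(\gamma|\nabla w|+\gamma^2|w|).
\end{equation}
For small $\tau$ we have $4\partial\db|H|^2\ge\gamma^2$. Hence $U=(T+|H|^2)|w|^2$ satisfies
$$
4\partial\db U\ge\gamma^2|w|^2-C\gamma|w||\nabla w|+2T|\nabla w|^2-C(T+1)|w||\partial\db w| .
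$$
Choose the constant $T$ large and then $\tau$ small. By \eqref{w}, the right side is at least $\frac12\gamma^2|w|^2+|\nabla w|^2$. Green's formula $\int_\Delta4\delta\,\partial\db U+4\int_\Delta U=2\int_\T U$ gives
\begin{equation}\label{LP}
\int_\Delta|w|^2+\int_\Delta\delta(|\nabla w|^2+\gamma^2|w|^2)\le C\Lambda^2 .
\end{equation}
Since $U$ is subharmonic, $\delta U\le C\Lambda^2$. The interior gradient estimate for \eqref{w}, on discs of radius comparable to $\delta$, then gives
\begin{equation}\label{pt}
\delta^{1/2}|w|+\delta^{3/2}|\nabla w|\le C\Lambda .
\end{equation}
Finally, integrate by parts using the identity $1=2\delta-\partial(\z\delta)$:
$$
\int_\Delta|w|^4=\int_\Delta\delta\big(2|w|^4+\z\partial|w|^4\big)
\le C\Lambda^4+C\Lambda\Big(\int_\Delta\delta|w|^6\Big)^{1/2}.
$$
By \eqref{pt} the last term is at most $C\Lambda^2\|w\|_4^2$. Thus $\|w\|_4\le C\Lambda$.

\textbf{Step 2.} Let $O=\{|\beta_a|\le\frac12\}\cup\{|\beta_b|\le\frac12\}$. Since $w(a)=0$, \eqref{pt} implies $|w|\le C\Lambda|\beta_a|\delta^{-1/2}$. Together with Step 1 this gives (i), because the function in its $L^4$ estimate is $w/\beta_a$. It also gives
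\begin{equation}\label{loc}
\int_O\frac{|u|(|\nabla u|+\delta^{-1}|u|)}{|P_aP_b|}\le C\Lambda^2\int_O\frac1{\delta^2|\beta_b|}\le C\Lambda^2 ,
\end{equation}
where the last bound follows from the M\"obius invariance of hyperbolic area. Outside $O$ the integrand in (ii) is at most $4\mu|w|^2$. So (ii) follows from \eqref{loc} and the $L^4$ bound.

\textbf{Step 3.} Let $\chi=\chi_0(|\beta_a|)\chi_0(|\beta_b|)$, where $\chi_0$ is a cutoff equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,1]$. Then $|\nabla\chi|\le C\gamma$. On the support of $\chi$ we have $|P_aP_b|\ge|m|^2/16$ and $|\z-a|^{-1}+|\z-b|^{-1}\le C\gamma$. The contribution of $(1-\chi)\Theta$ to (iii) is bounded by \eqref{loc}. If $u^j$ is a real component of $u$ and $\Theta_j$ is the corresponding coefficient, the identity used in Step 1 gives
$$
\int_\Delta\chi\Theta_j\db u^j=\int_\Delta\delta\big(2\chi\Theta_j\db u^j+\z\partial(\chi\Theta_j)\db u^j+\z\chi\Theta_j\partial\db u^j\big).
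$$
The integrand on the right is at most $C\delta(|\nabla w|^2+(\gamma^2+\mu^2)|w|^2)$. Its integral is at most $C\Lambda^2$, by \eqref{LP} and \eqref{pt}. The conjugate identity treats $\partial u^j$ in the same way. This proves (iii).
\end{proof}

\section{Generation of extremal discs}

\subsection{Critical triples}
We write the Euler--Lagrange equation (compare \cite{GJ}) with the centre at an arbitrary point of the disc.

\begin{definition}
A \emph{critical triple} $(f,g,a)$ consists of a point $a\in\Delta$, a $J$-holomorphic disc $f:\bar\Delta\to\bar D$ and a row vector $g$, both of class $W$, such that $f(\T)\subset\partial D$ and
\begin{equation}\label{EL}
\db g=gA+\theta_a\,\overline{gB}\ \text{ on }\Delta,\qquad g=\z\,c\,\nu(f),\ c>0,\ \text{ on }\T .
\end{equation}
\end{definition}

For $J=J_0$ these are the stationary pairs, and $a$ plays no role. For any vector field $X$ and row vector $\phi$ put $\Omega(\phi)=\theta_a\overline{\phi B}X-\phi B\bar X$. Then
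\begin{equation}\label{adj}
\db(gX)=gLX+\Omega(g),\qquad \re\big(\Omega(\phi)/P_a^2\big)=0 .
\end{equation}
So the differential equation in \eqref{EL} says that $P_a^{-2}g\,d\z$ solves the formal adjoint equation of $L$. In particular the definition does not depend on coordinates. Under a holomorphic change $\Phi$, the vector $g$ becomes $g\,d\Phi(f)^{-1}$.

If $m$ is an automorphism of $\Delta$ and $t>0$, then
$$
\big(f\circ m,\ t\,(g\circ m)/m',\ m^{-1}(a)\big)
$$
is again critical. Indeed, $P_a\circ m$ is a positive multiple of $m'P_{m^{-1}(a)}$, and $m/(\z m')>0$ on $\T$. We call the two triples \emph{equivalent}.

Suppose that $f$ is nonconstant and smooth up to $\T$. Taking $X=f'$ in \eqref{adj} shows that $gf'$ is holomorphic. On $\T$ it equals $c\,\partial_r(\rho\circ f)$, which is positive by the Hopf lemma. Therefore
\begin{equation}\label{kappa}
gf'\equiv\kappa>0 .
\end{equation}
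In particular $f$ is an immersion transverse to $\partial D$, and $f(\Delta)\subset D$.

We shall use the following case of Stokes' formula. Let $X$ be smooth with $X(a)=\db X(a)=0$, and let $\phi\in W$ have locally bounded $\db\phi$. Then
\begin{equation}\label{green}
\frac12\int_\T\frac{\phi X}{\z|P_aP_b|}\,|d\z|=\pi R_b(\phi)+\int_\Delta\frac{\db(\phi X)}{P_aP_b},
\end{equation}
where
$$
R_b(\phi)=\frac{\phi(b)X(b)}{P_a(b)\delta(b)}\quad(b\ne a),\qquad
R_a(\phi)=\frac{\phi(a)\partial X(a)}{\delta(a)^2}.
$$

\subsection{Compactness}

\begin{proposition}\label{compact}
There is a set $\K$ of stationary pairs, compact in $\CC(\bar\Delta)$, such that every stationary pair is equivalent to an element of $\K$. Its elements with constant $f$ have the form $(q,\z\nu(q))$, $q\in\partial D$.
\end{proposition}

\begin{proof}
By (L2) and (L4), the pairs whose diameter is bounded below have representatives in a compact set. Suppose that $f$ has small diameter $d\ge0$. Take complex affine coordinates in which $q=f(1)=0$ and $\nu(0)=(1,0,\dots,0)$. On $\T$ we have $g_1=\z c\,\nu_1(f)$ with $\nu_1(f)=1+O(d)$. So $g_1$ has exactly one zero, which we move to the origin by an automorphism fixing $1$.

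Put $G=g^\sharp/g_1$. The map $\z G$ is holomorphic and is $O(d)$, and $(f,G)$ is attached to the projectivized conormal bundle. Lemma~\ref{ell} gives $\|f\|_W\le Cd$. Thus $\arg(g_1/\z)=\arg\nu_1(f)$ is $O(d)$ in $\CC^{5/6}(\T)$. By Privalov's theorem the same holds for $\log(g_1/\z)$, after we multiply $g$ by a positive constant. So $(f,g)$ is within $Cd$ of $(q,\z\nu(q))$ in $\CC^{5/6}(\bar\Delta)$. Let $\K$ be the closure of the set of all these representatives.
\end{proof}

Fix a small $\eta>0$. A critical triple is \emph{normalized} if the uniform distance from $(f,g)$ to $\K$ is at most $\eta$. It is \emph{admissible} if $f$ is nonconstant and the triple is equivalent to a normalized one.

\begin{proposition}\label{apriori}
If $\eta$ and then $\e$ are small enough, normalized triples satisfy
\begin{equation}\label{bounds}
\|(f,g)\|_W\le C,\qquad C^{-1}\le c\le C,
\end{equation}
and are smooth near $\T$. Let $(f_k,g_k,a_k)$ be admissible for structures $J_k\to J_0$ in $\CC^2$. After passing to a subsequence and to equivalent triples, $(f_k,g_k)$ converges uniformly to an element of $\K$. In particular, for small $\e$ every admissible triple is equivalent to one within $\eta/2$ of $\K$.
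\end{proposition}

\begin{proof}
The bounds on $c$ follow from the compactness of $\K$. By \eqref{eqs} and \eqref{EL} we have $|\db(f,g)|\le C\e|\nabla f|$, since $|\theta_a|=1$. The family $\K$ is equicontinuous. So Lemma~\ref{ell} applies to $(f,g/\z)$ on sets $U_{2s}$ of a fixed size, and to $(f,g)$ in the interior. This gives \eqref{bounds} and the smoothness.

Normalized representatives of the given sequence therefore have a uniformly convergent subsequence. Its limit is a stationary pair, and a fixed equivalence takes this pair into $\K$. Apply that equivalence to the whole sequence.
\end{proof}

We call the resulting convergent sequence a \emph{test sequence}. To prove that a property invariant under equivalence holds for all admissible triples when $\e$ is small, it suffices to prove it for large $k$ along a subsequence of each test sequence. No convergence of $a_k$ in $\Delta$ is assumed.

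\subsection{Convex coordinates}

\begin{proposition}\label{charts}
Every test sequence has a subsequence with the following properties.
\begin{itemize}
\item[(i)] There are global coordinates, holomorphic on $D$ and smooth on $\bar D$, in which for large $k$
\begin{equation}\label{convex}
d\rho_z(w-z)\le-c_0|w-z|^2,\qquad z\in f_k(\T),\ w\in\bar D .
\end{equation}
\item[(ii)] There are coordinates near $f_k(\bar\Delta)$, depending on $k$, in which $J_k\to J_0$ in $\CC^2$, the defining functions converge in $\CC^3$, and $(f_k,g_k)$ converges uniformly to a stationary pair $(f^0,g^0)$ of the limit hypersurface. The disc $f^0$ is nonconstant, the limit hypersurface is strongly convex along $f^0(\T)$, and $g_kf_k'\ge c_0$.
\end{itemize}
In both systems of coordinates the bounds \eqref{bounds} hold.
\end{proposition}

\begin{proof}
(i) Let $(f,g)$ be the limit of the sequence if its disc is nonconstant. If that disc is a point $q$, choose instead a nonconstant stationary pair with $q\in f(\T)$, using (L1). Let $e_2,\dots,e_n$ be a holomorphic frame of $\ker g$, smooth on $\bar\Delta$. With $F$ as in (L3), write
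$$
z=f(F(z))+\sum_{j\ge2}w_j(z)\,e_j(F(z)).
$$
Then $\Phi=(F,tw_2,\dots,tw_n)$ is an embedding of $\bar D$ for each $t>0$, and $\Phi(f(\z))=(\z,0)$. If $\z\in\T$ is nearest to $F(z)$, then \eqref{slc} and (L3) give
$$
c_0|z-f(\z)|^2\le|g(\z)(z-f(\z))|\le C(1-|F(z)|).
$$
Hence $\sum|w_j|^2\le C(1-|F|)$. For small $t$, the set $\Phi(\bar D)$ therefore lies in the closed unit ball and touches the sphere along $\Phi(f(\T))$.

Near a contact point $z^0$ its boundary is strongly convex, which gives \eqref{convex} for $z$ and $w$ near $z^0$. For $w$ away from $z^0$, the inequality holds at $z=z^0$ by the inclusion in the ball, and it persists for nearby $z$. This proves (i).

(ii) If the limit disc is nonconstant, use the same $\Phi$. Otherwise $(f_k,g_k)\to(q,\z\nu(q))$. We drop the index $k$. Choose real affine coordinates, converging to complex affine ones, in which
$$
f(1)=0,\qquad J(0)=J_0,\qquad \rho=\re z_1+O(|z|^2).
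$$
Then $g\to(\z,0)$ uniformly. Put $d=\max|f|>0$ and, on $|\z|\ge\frac12$, put $G=g^\sharp/g_1$. On $\T$ we have $|g^\sharp|\le Cd$. So the Cauchy--Green formula and the maximum principle give
$$
\|g^\sharp\|_\infty\le Cd+C\e\|\nabla f\|_{12}.
$$
The map $(f,G)$ is attached to the projectivization of $\Sigma_J$ and satisfies $|\db(f,G)|\le C\e|\nabla f|$. By Lemma~\ref{ell},
$$
\|\nabla f\|_{12}+\|\nabla G\|_{L^{12}(|\z|\ge3/4)}\le C(d+\|g^\sharp\|_\infty).
$$
These two inequalities, \eqref{bounds} and the interior estimate yield $\|f\|_W+\|g^\sharp\|_W\le Cd$.

Since $J(0)=J_0$, \eqref{eqs} now gives $\|\db f\|_{12}\le Cd^2$. The function $\phi=\re f_1-\rho(f)$ has $\|\phi\|_W\le Cd^2$, and $f_1-\phi$ is imaginary on $\T$ and vanishes at $1$. The Calder\'on--Zygmund estimate for the Schwarz problem gives $\|f_1\|_W\le Cd^2$.

Apply the dilation $z\mapsto(z_1/d^2,z^\sharp/d)$, and divide $\rho$ and $g$ by $d^2$. The pair becomes
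$$
\big((f_1/d^2,f^\sharp/d),\ (g_1,g^\sharp/d)\big).
$$
It is bounded in $W$, has the same function $c$, and has a nonconstant limit disc along a subsequence. On bounded sets, $J-J_0$ and its first two derivatives in the new variables are $O(\e d)$, and conjugation by the dilation costs at most a factor $1/d$. So the new structure is $O(\e)$-close to $J_0$ in $\CC^2$. The defining functions converge smoothly to $\re(z_1+Q(z^\sharp))+\mathcal H(z^\sharp)$, with $Q$ a holomorphic quadratic form and $\mathcal H$ a positive definite Hermitian form. A polynomial automorphism followed by a Cayley transformation sends this quadric into the unit sphere.

In both cases $g_kf_k'$ converges to $g^0(f^0)'$, which is positive by the Hopf lemma.
\end{proof}

\subsection{Extremality}

\begin{proposition}\label{extremal}
Let $\e$ be small and let $(f,g,a)$ be admissible. There is $c_1>0$, depending on the triple, such that every $J$-holomorphic disc $h:\Delta\to D$ with $h(a)=f(a)$ satisfies
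\begin{equation}\label{support}
\re\,g(a)\big(h'(a)-f'(a)\big)\le-c_1|h'(a)-f'(a)|^2 .
\end{equation}
If $h'(a)=\lambda f'(a)$ with $\lambda\ge1$, then $h=f$.
\end{proposition}

\begin{proof}
We work along a test sequence, in the coordinates of Proposition~\ref{charts}(i), and extend $E$ to $\C^n$ in these coordinates. Suppose first that $h$ is smooth on $\bar\Delta$. Put $u=h-f$ and $X=E(f)u$. By \eqref{eqs} and \eqref{int}, Lemma~\ref{key} applies to $u$ with $H=(f,h)$ and $b=a$, with constants independent of $h$.

Put $\mathcal Q=E(h)-E(f)$ and $\mathcal R=\mathcal Q-E'(f)[u]$. Subtracting the equations of $h$ and $f$ gives
$$
-2LX=\mathcal Rf_x+i\mathcal Rf_y+\mathcal Qu_x+i\mathcal Qu_y ,
$$
and we have
$$
|\mathcal R|\le C\e|u|^2,\qquad|\mathcal Q|\le C\e|u|,\qquad|\nabla\mathcal Q|\le C\e(|\nabla u|+|\nabla f||u|).
$$
Apply Lemma~\ref{key}(ii) with $\mu=|\nabla f|$, and (iii) with $\Theta=g\mathcal Q/(C\e P_a^2)$ and $\mu=|\nabla f|+|\nabla g|$. We obtain
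$$
\Big|\int_\Delta P_a^{-2}gLX\Big|\le C\e\|u\|_{a,a}^2 .
$$
On $\T$ we have $\re(gX/\z)=c\,d\rho_f(u)\le-c_0|u|^2$, by \eqref{convex}. Moreover $X(a)=\db X(a)=0$ and $\partial X(a)=h'(a)-f'(a)$. So \eqref{adj} and \eqref{green} give, for small $\e$,
\begin{equation}\label{growth}
\re\,g(a)\big(h'(a)-f'(a)\big)\le-c_0\,\delta(a)^2\|h-f\|_{a,a}^2 .
\end{equation}

For a general $h$, apply \eqref{growth} to $h_t=h\circ\beta_a^{-1}(t\beta_a)$, $0<t<1$, whose derivative at $a$ is $th'(a)$. By Lemma~\ref{key}(i), the norm $\|h_t-f\|_{a,a}$ controls $h_t-f$ and its gradient on compact sets. Letting $t\to1$ gives \eqref{support}. If $h'(a)=\lambda f'(a)$ with $\lambda\ge1$, the left side of \eqref{growth} for $h_t$ tends to $\kappa(\lambda-1)\ge0$. Hence $h_t\to f$, and $h=f$.
\end{proof}

\section{Foliation by extremal discs and Riemann map}

\subsection{Jacobi fields}
A \emph{Jacobi field} along an admissible triple is a solution $(\xi,\dot g)\in W$ of the linearized problem, with $a$ kept fixed:
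\begin{equation}\label{jac}
\begin{gathered}
LX=0,\qquad \db\dot g=\dot gA+\theta_a\overline{\dot gB}+g\dot A+\theta_a\overline{g\dot B}\quad\text{on }\Delta,\\
d\rho(\xi)=0,\qquad \dot g=\z(\dot c\,\nu+c\,\nu'[\xi]),\ \dot c\in\R,\quad\text{on }\T .
\end{gathered}
\end{equation}
Here $\dot A$ and $\dot B$ are the variations of $A$ and $B$ when $f$ varies by $\xi$. In this variation $f'$ varies by $E\xi_x+E'[\xi]f_x$. For a normalized triple it follows that
\begin{equation}\label{jac2}
|\db(\xi,\dot g)|\le C\e\big(|\nabla\xi|+|\nabla f|(|\xi|+|\dot g|)\big).
\end{equation}
The field $\xi$ is smooth on $\bar\Delta$. The pair $(0,g)$ is always a Jacobi field.

\begin{proposition}\label{jacobi}
Let $\e$ be small, and let $(\xi,\dot g)$ be a Jacobi field along an admissible triple, with $\xi(a)=0$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\partial X(a)\in\R f'(a)$;
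\item[(ii)] $X(b)\in\R P_a(b)f'(b)$ for some $b\in\bar\Delta\setminus\{a\}$.
\end{itemize}
Then $\xi=0$ and $\dot g\in\R g$.
\end{proposition}

\begin{proof}
The statement is invariant under equivalence and changes of coordinates. We work along a test sequence in the coordinates of Proposition~\ref{charts}(ii), where \eqref{jac2} also holds. For $b\in\Delta$, let $\z_b$ be a point of $\T$ nearest to $b$. After subtracting a real multiple of $(0,g)$, we may assume $\dot c(\z_a)=0$.

\textbf{Step 1.} We claim that for large $k$
\begin{equation}\label{rev}
\|(\xi,\dot g)\|_W\le C\|\xi\|_{L^2(\T)} .
\end{equation}
By \eqref{jac2} and Lemma~\ref{ell}, the left side is at most $C\|(\xi,\dot g)\|_\infty$. If the claim fails, we normalize this supremum to be $1$ and pass to a limit. We obtain a nonzero holomorphic pair with $\xi=0$ and $\dot g=(\dot c/c)g^0$ on $\T$, where $\dot c$ is real and has a zero. The holomorphic function $\dot g(f^0)'$ equals $\kappa\dot c/c$ on $\T$. It is therefore constant, hence zero. So $\dot g=0$, a contradiction.

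It remains to show $\xi=0$. Let $b\in\Delta$ be arbitrary and put $\Lambda=\|\xi\|_{a,b}$, so that $\|\xi\|_{L^2(\T)}\le4\Lambda$. By \eqref{rev}, $\xi$ and $\dot g$ have $\CC^{5/6}$ norm at most $C\Lambda$. Since $\xi(a)=0$ and $|\dot g(\z_a)|\le C|\xi(\z_a)|$, we get
\begin{equation}\label{hold}
|\xi(\z)|+|\dot g(\z)|\le C\Lambda|1-\bar a\z|^{5/6}.
\end{equation}

\textbf{Step 2.} Linearizing \eqref{eqs} shows that Lemma~\ref{key} applies to $u=\xi$ with $H=f$. On $\T$ we have $\re(gX/\z)=0$. So \eqref{adj} and \eqref{green} give
\begin{equation}\label{first}
\pi\re R_b(g)=-\re\int_\Delta\frac{\Omega(g)}{P_aP_b}.
\end{equation}
Next, by \eqref{jac},
$$
\db(\dot gX)=\Omega(\dot g)+(g\dot A+\theta_a\overline{g\dot B})X .
$$
After division by $P_aP_b$, the last term is the sum of a term bounded by $C\e|\nabla f||\xi|^2/|P_aP_b|$ and a term $C\e\,\Theta(\xi_x)$. The form $\Theta$ satisfies the hypotheses of Lemma~\ref{key}(iii) with $\mu=|\nabla f|+|\nabla g|$, because $S$ and $N$ are $O(\e)$ in $\CC^1$ and $|\nabla\theta_a|\le C/|\z-a|$. So the integral of the sum is $O(\e\Lambda^2)$. On $\T$, strong convexity gives
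$$
\re(\dot gX/\z)=c\big(\operatorname{Hess}\rho(\xi,\xi)+O(\e)|\xi|^2\big)\ge c_0|\xi|^2 .
$$
For small $\e$, formula \eqref{green} therefore yields
\begin{equation}\label{second}
c_0\Lambda^2\le\pi\re R_b(\dot g)+\re\int_\Delta\frac{\Omega(\dot g)}{P_aP_b}.
\end{equation}

In case (i) take $b=a$. The real parts of both integrals vanish, by \eqref{adj}. Then \eqref{first} and \eqref{kappa} give $\partial X(a)=0$, and \eqref{second} gives $\Lambda=0$.

\textbf{Step 3.} Now let $b\in\Delta\setminus\{a\}$ and $s=|1-\bar ab|$. We have $|\Omega(\phi)|\le C\e|\phi||\nabla f||\xi|$. By Lemma~\ref{key}(i) and H\"older's inequality with exponents $12$, $4$, $3/2$,
$$
\int_\Delta\frac{|\Omega(\phi)|}{|P_aP_b|}\le C\e\Lambda\,\Big\|\frac{\phi}{(1-\bar a\z)(\z-b)}\Big\|_{3/2}.
$$
For $\phi=\dot g$ the last norm is at most $C\Lambda$, by \eqref{hold} and because $\frac32(1+\frac16)<2$. For $\phi=g$ it is at most $Cs^{-2/3}$, as one sees by splitting the integral at $|\z-b|=s/2$. Thus
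\begin{equation}\label{res}
|\re R_b(g)|\le C\e\Lambda s^{-2/3},\qquad \Lambda^2\le C\re R_b(\dot g).
\end{equation}

Put $\psi=\dot c(\z_b)/c(\z_b)\in\R$. The boundary condition gives $|(\dot g-\psi g)(\z_b)|\le C|\xi(\z_b)|$. Together with \eqref{hold} and the H\"older bounds, this implies
$$
|\psi|\le C\Lambda s^{5/6},\qquad |(\dot g-\psi g)(b)|\le C\big(|X(b)|+\Lambda\delta(b)^{5/6}\big).
$$
In particular $|\psi\re R_b(g)|\le C\e\Lambda^2$. Writing $\dot g=\psi g+(\dot g-\psi g)$ in \eqref{res}, we obtain for small $\e$
\begin{equation}\label{two}
\Lambda^2\le C\,\frac{\big(|X(b)|+\Lambda\delta(b)^{5/6}\big)|X(b)|}{|P_a(b)|\,\delta(b)} .
\end{equation}

\textbf{Step 4.} Suppose that (ii) holds with $b\in\Delta$, say $X(b)=tP_a(b)f'(b)$. Then $R_b(g)=t\kappa/\delta(b)$, and $\kappa\ge c_0$. By \eqref{res} and \eqref{int},
$$
|X(b)|\le C\e\Lambda\,|P_a(b)|\,s^{-2/3}\delta(b)^{5/6}.
$$
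Since $|P_a(b)|\le s^2$ and $\delta(b)\le2s$, inequality \eqref{two} becomes $\Lambda^2\le C\e\Lambda^2$. Hence $\xi=0$.

Suppose finally that (ii) holds at a point $b_0\in\T$. There $P_af'$ represents a multiple of the radial derivative of $f$, which is transverse to $\partial D$. As $\xi$ is tangent to $\partial D$, we get $\xi(b_0)=0$. Let $b$ tend radially to $b_0$, keeping the triple fixed. Then $X(b)=O(\delta(b))$, and \eqref{two} shows that $\|\xi\|_{a,b}\to0$. Again $\xi=0$.
\end{proof}

\subsection{Existence of discs}

\begin{proposition}\label{exist}
Let $\e$ be small. For every $p\in D$ and $v\ne0$ there is an admissible triple $(f,g,0)$ with $f(0)=p$, $f_x(0)\in\R_+v$ and $gf'=1$. Locally it can be chosen to depend smoothly on $(p,v)$.
\end{proposition}

\begin{proof}
Consider an admissible triple within $\eta/2$ of $\K$, and keep $a$ fixed. The two differential equations define a smooth map, with values in $L^{12}$, on the Banach manifold of pairs $(f,g)\in W$ with $(f,g/\z)(\T)\subset\Sigma_J$. Its derivative differs from $\db$ by terms bounded as in \eqref{jac2}. By Lemma~\ref{ell}, every operator $\mathcal D$ on the segment joining the derivative to $\db$ satisfies
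$$
\|Y\|_W\le C(\|\mathcal DY\|_{12}+\|Y\|_\infty).
$$
So all these operators have the same index. By the Riemann--Roch formula \cite[Appendix C]{MS}, this index is $2n$ plus the Maslov index of the boundary condition. The loop of tangent spaces of $\Sigma_J$ has Maslov index zero, since $\partial D$ is simply connected. Multiplying the $n$ fibre coordinates by $\z$ adds $2n$. Hence the index is $4n$.

Consider the evaluation
$$
(f,g)\mapsto\big(f(a),\ f_x(a)/|f_x(a)|,\ gf'\big)\in D\times S^{2n-1}\times\R_+ .
$$
Its differential is injective on Jacobi fields, by Proposition~\ref{jacobi}(i). The target has dimension $4n$, so the kernel of the linearization has dimension exactly $4n$ and the linearization is onto. By the implicit function theorem, the nearby solutions are smoothly parametrized by the evaluation, and they persist under small smooth variations of $J$. They take values in $\bar D$ by the maximum principle, and they are admissible.

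Now fix $(p,v)$ and put $E_t=I+t(E-I)$ and $J_t=E_t^{-1}J_0E_t$ for $0\le t\le1$. These structures are $O(\e)$-close to $J_0$ in $\CC^2$. Let $\mathcal T$ be the set of $t$ for which the required triple exists. It contains $0$, by (L1) and Proposition~\ref{compact}. It is open, by Proposition~\ref{apriori} and the preceding paragraph.

To see that $\mathcal T$ is closed, take normalized representatives $(f_k,g_k,a_k)$ for $t_k\to t$. By \eqref{bounds} we may assume that $(f_k,g_k)$ converges uniformly and weakly in $W$, and that $a_k\to a\in\bar\Delta$. The limit satisfies $f(a)=p$ and $f(\T)\subset\partial D$. Hence $a\in\Delta$ and $f$ is nonconstant. The discs converge smoothly on compact sets, and $\theta_{a_k}\to\theta_a$ boundedly almost everywhere. So the limit is a normalized critical triple. By \eqref{kappa}, $f_x(a)$ is a nonzero vector of the $J_t$-complex line through $v$. An equivalence then gives the required triple. Thus $1\in\mathcal T$.
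\end{proof}

\subsection{Indicatrix and Riemann map}
By Proposition~\ref{extremal}, the disc of Proposition~\ref{exist} is the unique extremal disc for $(p,v)$. We denote it by $f_{p,v}$. It is jointly smooth in $(p,v,\z)$ for $\z\in\bar\Delta$, and $(f_{p,v})_x(0)=v/K(p,v)$. Hence $K$ is smooth and positive off the zero section.

We use $J(p)$ to multiply vectors of $T_pD$ by complex numbers. Rotating the competing discs shows that $I_p$ is circled and that $f_{p,e^{it}v}(\z)=f_{p,v}(e^{it}\z)$. We may therefore define
$$
\exp_p:\bar I_p\to\bar D,\qquad \exp_p(\z v)=f_{p,v}(\z)\quad(v\in\partial I_p,\ \z\in\bar\Delta).
$$

\begin{proposition}\label{exp}
For every $p\in D$, the map $\exp_p$ is a $\CC^1$ diffeomorphism onto $\bar D$. It is smooth off the origin, and its differential at the origin is the identity.
\end{proposition}

\begin{proof}
We have $f_{p,v}(t)=p+tv+t^2r(v,t)$, with $r$ smooth on $\partial I_p\times[0,1]$. This gives the regularity and the differential at the origin.

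Let $(\dot v,\dot t)$ lie in the kernel of the differential of $(v,t)\mapsto f_{p,v}(t)$, at a point of $\partial I_p\times(0,1]$. Differentiating the family of Proposition~\ref{exist} in the direction $\dot v$ gives a Jacobi field with $\xi(0)=0$, $\xi_x(0)=\dot v$ and $X(t)=-\dot t f'(t)$. By Proposition~\ref{jacobi}(ii), $\xi=0$. So $\dot v=0$ and $\dot t=0$.

Thus $\exp_p$ is a local diffeomorphism between compact connected manifolds with boundary, sending interior to interior and boundary to boundary. It is therefore a covering. Since $\bar D$ is simply connected, it is a diffeomorphism.
\end{proof}

\begin{definition}
The \emph{Riemann map} of $(D,J)$ with centre $p$ is $\Psi_p=\exp_p^{-1}$.
\end{definition}

\section{Riemann map and geometry of almost complex domains}

\subsection{Structure properties}

\begin{theorem}\label{main}
Let $D\subset\C^n$, $n\ge2$, be a bounded strongly linearly convex domain with $\CC^\infty$ boundary. There is $\e_0>0$, depending only on $D$, such that every smooth almost complex structure $J$ on $\bar D$ with $\|J-J_0\|_{\CC^2(\bar D)}<\e_0$ has the following properties.
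\begin{itemize}
\item[(a)] For every $p\in D$ and $v\ne0$ there is exactly one extremal disc $f_{p,v}$. It is a smooth embedding of $\bar\Delta$, attached transversally to $\partial D$, and it depends smoothly on $(p,v)$.
\item[(b)] The Kobayashi--Royden metric is $\CC^\infty$ off the zero section, and every indicatrix $I_p$ is circled and strongly convex.
\item[(c)] For every $p\in D$, the Riemann map $\Psi_p:\bar D\to\bar I_p$ is a $\CC^1$ diffeomorphism and a $\CC^\infty$ diffeomorphism off $p$. It satisfies
$$
\Psi_p(f_{p,v}(\z))=\z v/K(p,v).
$$
\item[(d)] If $(D',J')$ is another such domain and $\varphi:D\to D'$ is a $(J,J')$-biholomorphism, then
$$
\varphi=(\Psi'_{\varphi(p)})^{-1}\circ d\varphi_p\circ\Psi_p .
$$
\end{itemize}
\end{theorem}

\begin{proof}
Statements (a) and (c), and the smoothness in (b), were proved in Section~4. The closed indicatrix consists of the vectors $h_x(0)$ with $h(0)=p$. Hence \eqref{support} says that at each of its boundary points, $\bar I_p$ is contained in a Euclidean ball through that point. Its boundary is smooth, so it is strongly convex.

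For (d), the map $d\varphi_p$ is complex linear and preserves the metrics. So $\varphi\circ f_{p,v}$ is extremal for $(\varphi(p),d\varphi_pv)$. Uniqueness gives $\varphi\circ\exp_p=\exp'_{\varphi(p)}\circ\,d\varphi_p$.
\end{proof}

Dilating local coordinates makes any smooth structure $\CC^2$-close to $J_0$ on the unit ball. This gives a statement with no hypothesis on $J$.

\begin{corollary}
Every point of a smooth almost complex manifold of real dimension at least four has arbitrarily small neighbourhoods for which the conclusions of Theorem~\ref{main} hold.
\end{corollary}

\subsection{Regularity and rigidity}

\begin{corollary}
Let $(D,J)$ and $(D',J')$ be as in Theorem~\ref{main}, of the same dimension. Let $\varphi:D\to D'$ be $(J,J')$-holomorphic. If $d\varphi_p$ preserves the Kobayashi--Royden metrics at one point $p$, then $\varphi$ is a biholomorphism and extends to a $\CC^\infty$ diffeomorphism of the closures.
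\end{corollary}

\begin{proof}
The map $d\varphi_p$ is a complex linear isomorphism taking $I_p$ onto $I'_{\varphi(p)}$, and each $\varphi\circ f_{p,v}$ is extremal. So the formula in (d) holds, and the conclusion follows from (c).
\end{proof}

For maps already known to be biholomorphic, smooth extension is a case of the theorem of Gaussier and Sukhov \cite{GS}.

\subsection{Optimality of the norm}

\begin{theorem}\label{sharp}
For $n\ge2$ there are smooth almost complex structures $J_\tau$ on the closed unit ball $\bar\B_n$, defined for small $\tau>0$, with the following properties.
\begin{itemize}
\item[(a)] They equal $J_0$ near the origin and near the sphere, and they are bounded in $\CC^2$. As $\tau\to0$ they tend to $J_0$ in $W^{2,q}$ for all $q<\infty$, hence in $\CC^{1,\alpha}$ for all $\alpha<1$.
\item[(b)] There are infinitely many extremal discs for $(0,e_1)$, where $e_1=(1,0,\dots,0)$.
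\item[(c)] No injective map $\Psi:\B_n\to T_0\B_n$ both commutes with the automorphisms fixing $0$ and sends one of these discs into $\C e_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a smooth $\chi\ge0$, supported in $(\frac14,\frac12)$, with $\int_0^1r^3\chi(r)\,dr=1$. Choose a smooth cutoff $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$
\mu(z)=-\chi(|z_1|)\,|z^\sharp|^2\,\psi(|z^\sharp|/\tau),
$$
and let $J_\tau$ have the $(1,0)$-forms $dz_1-\mu\,(z_1/\bar z_1)\,d\bar z_1$ and $dz^\sharp$. The function $\mu$ is bounded in $\CC^2$, is $O(\tau)$ in $\CC^1$, and is supported in $\{|z^\sharp|\le2\tau\}$. This gives (a).

A disc $h$ is $J_\tau$-holomorphic exactly when
$$
\db h^\sharp=0,\qquad \db h_1=\mu(h)\,(h_1/\bar h_1)\,\overline{\partial h_1}.
$$
For $0<t\le\tau$ take $h(\z)=(\z e^{s(r)},t\z^2,0,\dots,0)$, where $r=|\z|$ and $s$ is real. The system reduces to
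$$
rs'=\frac{2\mu}{1-\mu},\qquad \mu=-t^2r^4\chi(re^{s}).
$$
Solve this equation with $s(1)=\frac12\log(1-t^2)$. For small $t$, the solution is constant near $0$ and $re^{s}$ is increasing. So $h$ is a smooth $J_\tau$-holomorphic disc in $\B_n$. Moreover
$$
s(0)=-\tfrac12t^2+2t^2\int_0^1r^3\chi(r)\,dr+O(t^4)=\tfrac32t^2+O(t^4)>0 .
$$
Since $h_x(0)=e^{s(0)}e_1$, we get $K(0,e_1)<1$.

An extremal disc for $(0,e_1)$ exists. Indeed, a maximizing sequence is normal by \eqref{int}, and its limit stays in the ball because $|z|^2$ is strictly $J_\tau$-plurisubharmonic. A disc contained in $\{z^\sharp=0\}$ is holomorphic in the usual sense, so its derivative at $0$ has norm at most $1$. Hence no extremal disc lies in this axis.

The rotations $(z_1,z^\sharp)\mapsto(z_1,e^{i\vartheta}z^\sharp)$ are automorphisms of $J_\tau$ that fix $(0,e_1)$. They carry any extremal disc to infinitely many distinct ones, which proves (b). A map $\Psi$ as in (c) would force one of these discs to be fixed pointwise by all the rotations. That disc would lie in the axis, which is impossible.
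\end{proof}

\end{document}
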